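\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\Large How Far Does the First-Price Equivalence\\ for Manipulated Priors Extend?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tang and Zeng proved that Myerson's single-item auction becomes a first-price auction when buyers can commit to fake value distributions. The extensions of this theorem known to us all give each buyer a one-dimensional value. We study the revenue-optimal Bayesian mechanism for buyers with multi-dimensional values, including combinatorial auctions with arbitrary valuations.

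Our results are as follows. (1) In every such environment, any set of buyers can obtain through fake distributions every outcome that they could obtain by paying their bids, and up to limits they can obtain nothing else. The proof constructs a distribution with prescribed multi-dimensional virtual values by a fixed-point argument. (2) The equivalence of equilibria holds in all single-parameter environments, but each of its two inclusions can fail as soon as one buyer has two parameters. (3) With $m$ items and additive buyers, the price of anarchy of the distribution-reporting game is $\Omega(m^{1/4})$ and $O(m^{1/2})$, whereas that of the first-price auction is constant.
\end{abstract}

\section{Introduction}

A seller who runs a revenue-optimal auction needs the buyers' value distributions, and she usually estimates them from the buyers' own behavior. Tang and Zeng \cite{TZ16,TZ18} asked what happens when the buyers anticipate this. Their main theorem says that, for one item, the game induced by Myerson's auction \cite{Mye81} is strategically equivalent to the first-price auction. The proof rests on the formula that links a one-dimensional distribution to its virtual values. For several items there is no such formula, and optimal mechanisms may need lotteries and infinite menus \cite{DDT17}. This paper determines which parts of the equivalence survive.

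\subsection{The model}

We use the model of \cite{TZ16} with vector values. Each buyer commits to a rule that turns his true value into a fake one. The seller learns the distributions of the fake values and runs a mechanism that is revenue-optimal for them. The buyers then play truthfully with respect to their fake values, and evaluate the result with their true ones.

With one item, a buyer who wants to bid $b(q)$ at quantile $q$ reports the fake value $\frac1q\int_0^q b$, whose virtual value is $b(q)$. With two items, this recipe cannot be applied coordinate by coordinate.

\begin{example}
A single additive buyer wants to imitate the bid vectors $(2,1)$ and $(1,2)$, each with probability $1/2$. In a first-price auction he would receive both items and pay $3$. The coordinatewise recipe gives the fake values $(2,3/2)$ and $(3/2,2)$, and the seller responds by charging $7/2$ for the bundle.
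\end{example}

With several buyers there is a second difficulty. A buyer's multi-dimensional virtual values depend on the distributions reported by the others.

\subsection{Our contributions}

Our main theorem holds in any dimension and for any convex, downward-closed feasibility constraint. Distributions are only assumed to be bounded and independent across buyers.

\medskip\noindent{\bf Theorem A} (Theorem \ref{thm:main}). Fix any set of buyers and the strategies of the others. Every outcome that these buyers can reach by paying their bids can be reached exactly by reporting fake distributions. Every outcome that they can reach by reporting fake distributions is a limit of outcomes reached by paying their bids.

\medskip
Applied to all buyers, this says that the induced game and the first-price auction have the same outcomes, up to limits. Applied to one buyer, it reduces his choice of a best fake distribution to the choice of a best bid. It is then natural to conjecture that the two games also have the same equilibria. We show that this holds in dimension one and fails in dimension two.

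\medskip\noindent{\bf Theorem B} (Theorems \ref{thm:single}, \ref{thm:fp} and \ref{thm:two}). The two games have the same equilibrium outcomes in every single-parameter environment. If one buyer has two parameters, each game can have an equilibrium outcome that the other lacks.

\medskip
The difference can be large. For additive buyers, every equilibrium of the first-price auction attains a constant fraction of the optimal welfare \cite{FFGL13,ST13}.

\medskip\noindent{\bf Theorem C} (Theorem \ref{thm:poa}). For $m$ items and additive buyers with public sets of items of interest, the price of anarchy of the induced game is $\Omega(m^{1/4})$ and $O(m^{1/2})$.

\medskip
We do not determine the exact exponent. We also leave open whether, for i.i.d.\ additive buyers, the efficient first-price equilibrium always survives in the induced game.

\subsection{Related work}

The closest results are the theorem of Tang and Zeng, its extension to sponsored search by Deng, Lin and Xiao \cite{DLX20}, and its extension to budget-constrained buyers by Chen et al.\ \cite{Chen24}. Nedelec et al.\ \cite{NCEP20} survey the related work on strategic bidding against learning sellers. Deng et al.\ \cite{DGLWZ25} design mechanisms under which reporting the true distribution is optimal. None of the equivalence theorems in these works covers heterogeneous goods with separate private values. The single-parameter part of Theorem B is a routine extension of them, which we include for contrast.

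We use the description of multi-dimensional virtual values by flows between types, due to Cai, Devanur and Weinberg \cite{CDW16}. Kolesnikov et al.\ \cite{KSTZ22} give a continuous counterpart for i.i.d.\ additive buyers. These papers go from a distribution to its virtual values, and the second half of Theorem A is a form of their duality. Our main step is the opposite direction. Haghpanah and Hartline \cite{HH14} also work backwards, finding distributions for which particular simple mechanisms are optimal.

Condorelli and Szentes \cite{CS20} and Kyriazis \cite{Kyr26} study the choice of a one-dimensional value distribution before a monopolist responds. Deb and Roesler \cite{DR21} study a multi-dimensional buyer who chooses what to learn about his values.

\section{The fake distribution model}

\begin{definition}[Environment]
There are $n$ buyers and a compact, convex, downward-closed set $X\subseteq\R_+^{d_1}\times\dots\times\R_+^{d_n}$ of allocations. Buyer $i$ has a bounded random value $v_i\in\R_+^{d_i}$, independent across buyers, and utility $v_i\cdot x_i-p_i$. He is \emph{single-parameter} if $d_i=1$.
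\end{definition}

A combinatorial auction is the case with one coordinate for each buyer and nonempty bundle, where $X$ is the set of lotteries over assignments.

\begin{definition}[Reports and bids]
A strategy of buyer $i$ consists of a random message $\omega_i$ in a Euclidean space, jointly distributed with $v_i$, and a bounded measurable function of $\omega_i$ with values in $\R_+^{d_i}$. The pairs $(v_i,\omega_i)$ are independent across buyers. In a \emph{report}, the function is a fake value $t_i$. In a \emph{bid strategy}, it is a bid $b_i$. A report is \emph{plain} if $\omega_i=t_i$.
\end{definition}

The seller knows the function and the law of $\omega_i$, and she observes $\omega_i$. Information in a message beyond $t_i$ or $b_i$ does not change her optimal revenue (Lemma \ref{lem:basic}). It serves only to break ties, as in \cite{JSSZ02}.

A pair $(y,p)$ of functions of a message is \emph{truthful} for $t$ if, for all $\omega,\omega'$ in some set of probability one,
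\[
t(\omega)\cdot y(\omega)-p(\omega)\ \ge\ \max\{0,\ t(\omega)\cdot y(\omega')-p(\omega')\}.
\]
This is Bayesian incentive compatibility together with interim individual rationality.

\begin{definition}[Mechanism]
Suppose that some buyers report and the rest bid. A mechanism consists of a measurable allocation rule $x(\omega_1,\dots,\omega_n)\in X$ and interim payments $p_i(\omega_i)$. Write $x_i^*=\E[x_i\mid\omega_i]$. A buyer who bids pays $p_i=b_i\cdot x_i^*$. For a buyer who reports, $(x_i^*,p_i)$ must be truthful for $t_i$. The mechanism is \emph{optimal} if it maximizes the revenue $\sum_i\E p_i$.
\end{definition}

When everyone reports, this defines the \emph{induced game}. When everyone bids, the seller picks an allocation with the largest total bid, and this is the \emph{first-price auction}.

\begin{definition}[Outcomes and equilibria]
The \emph{outcome} for buyer $i$ is the pair $(\E[x_i\mid v_i],\E p_i)\in L^2\times\R$. His \emph{deviation value} is the supremum of his expected utility over his own strategies and the resulting optimal mechanisms, the other strategies being fixed. An \emph{equilibrium} is a strategy profile with an optimal mechanism in which every buyer obtains his deviation value.
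\end{definition}

Lemma \ref{lem:ties} and Corollary \ref{cor:br} show that deviation values are unchanged if the seller breaks ties against the deviator. So equilibria do not depend on which optimal mechanisms she uses off the equilibrium path.

\section{Technical preliminaries}

This section collects three tools. Proofs throughout the paper are in the appendix.

Given a set $S$ of buyers, let $Q(x)$ be the largest revenue obtainable from the buyers outside $S$ under the allocation rule $x$. Set $Q(x)=-\infty$ if no admissible payments exist for them.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] For bounded $y$, the pair $(y,p)$ is truthful if and only if there is a convex Lipschitz function $u\ge0$ with $y\in\partial u(t)$ and $p=t\cdot y-u(t)$ almost surely \cite{Roc87}.
\item[(ii)] Replace a message by a function of it that still determines the fake value or bid. The conditional expectation of any mechanism is then a mechanism with the same revenue.
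\item[(iii)] $Q$ is concave, bounded above and weakly upper semicontinuous on $L^2$. Optimal mechanisms exist.
\end{enumerate}
\end{lemma}

\begin{lemma}[Ties]\label{lem:ties}
Suppose that a buyer who bids obtains utility $U$ in some optimal mechanism, and let $0<\epsilon<1$. He has a bid strategy that obtains at least $(1-\epsilon)U$ in every optimal mechanism.
\end{lemma}

The last tool is Myerson's theorem in quantile form \cite{Mye81,BR89}; see \cite{MS10} for arbitrary distributions. The \emph{virtual bid} $\varphi$ of a single-parameter report is the positive part of its ironed virtual value. It is a bounded function of the fake value.

\begin{lemma}[Myerson]\label{lem:myerson}
Every truthful pair with bounded $y\ge0$ satisfies $\E p\le\E[\varphi y]$. If $y$ is a bounded nondecreasing function of $\varphi$ that vanishes where $\varphi=0$, some truthful payments attain equality.

Let $q$ be uniform on $[0,1]$, and let $b(q)\ge0$ be bounded and nonincreasing. The fake value $t(q)=\frac1q\int_0^q b$ has virtual bid $b(q)$. For this fake value, every bounded nonincreasing $y(q)\ge0$ has truthful payments with $\E p=\E[by]$.
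\end{lemma}

\section{Warm-up: single-parameter environments}

In dimension one, the argument of Tang and Zeng works for any feasibility constraint.

\begin{theorem}\label{thm:single}
If all buyers are single-parameter, the induced game and the first-price auction have the same equilibrium outcomes.
\end{theorem}

The reason is that a report acts as a fixed bid strategy, whatever the other buyers do.

\section{The revenue-optimal mechanism}

In higher dimensions, the fake distribution has to be tailored to the allocation that the buyer is meant to receive. The next lemma shows that this is always possible.

\begin{lemma}[Realization]\label{lem:real}
Let $(b,x)$ be a bounded random pair in $\R_+^d\times\R_+^d$, and let $B$ be the closed convex hull of the support of $b$. There are bounded random variables $t\in B$ and $p\in\R$, jointly distributed with $(b,x)$, such that:
\begin{enumerate}
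\item[(i)] $(x,p)$ is truthful for $t$, with $(b,x,t,p)$ as the message;
\item[(ii)] $\E p\ge\E[b\cdot x]$;
\item[(iii)] every bounded truthful pair $(y,r)$ of functions of $t$ satisfies $\E r\le\E[b\cdot y]$.
\end{enumerate}
\end{lemma}

The idea is to let each type inject its bid into a flow on the incentive constraints. The fake value of a type is the average bid carried by the flow through it. The flow is in turn a cheapest one for the edge costs determined by these fake values. Kakutani's theorem gives a consistent pair. On a path, this average is the running average of Lemma \ref{lem:myerson}.

\begin{theorem}[\bf Main Theorem]\label{thm:main}
Fix an environment, a set $S$ of buyers, and the strategies of the buyers outside $S$.
\begin{enumerate}
\item[(a)] For any bid strategies of $S$ and any optimal mechanism, there are reports of $S$ and an optimal mechanism with the same outcome for every buyer. If the same fake values are submitted as plain reports, then \emph{every} optimal mechanism has the outcome of some optimal mechanism for the original bids.
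\item[(b)] For any reports of $S$ and any optimal mechanism, there is a sequence of bid strategies of $S$ and optimal mechanisms whose outcomes for the buyers in $S$ converge to the given ones.
\end{enumerate}
\end{theorem}

In part (a), each buyer's fake values lie in the closed convex hull of his bids. For example, submodular bids are imitated by submodular fake valuations. If the highest-bid allocation is almost surely unique, plain reports of all buyers force the first-price outcome.

\begin{corollary}[Best responses]\label{cor:br}
Against any strategies of the others, a buyer has the same deviation value with reports as with bid strategies. This value does not depend on how the seller chooses among optimal mechanisms. If all the others are single-parameter and report, it equals his deviation value in the first-price auction against their virtual bids.
\end{corollary}

\section{Equilibria in two dimensions}

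Theorem \ref{thm:main} matches outcomes, but a multi-dimensional report need not keep acting as the same bid strategy after an opponent deviates. This can destroy an equilibrium, however the reports are chosen.

\begin{example}\label{ex:poly}
Buyer 1 receives $y=(y_1,y_2)$ and buyer 2 receives $z$, where
\[
X=\{(y_1,y_2,z)\ge0:\ z+4y_1+y_2\le8,\ \ z+y_1+2y_2\le3,\ \ y_2\le1\}.
\]
Buyer 2 has value $1$ and bids $1$. Buyer 1 is in one of two equally likely states. In state $A$ he has value $(50,1)$ and bids $b_A=(4,1)$, and the allocation is $(2,0,0)$. In state $B$ he has value $(1,2)$ and bids $b_B=(1,2)$, and the allocation is $(0,1,1)$.
\end{example}

\begin{theorem}\label{thm:fp}
Example \ref{ex:poly} is an equilibrium of the first-price auction. No equilibrium of the induced game has the same outcome.
\end{theorem}

The outcome forces the fake values of buyer 1 to lie below his bids. The seller then cannot replace the revenue from buyer 2 by selling more to buyer 1, so buyer 2 can lower his report.

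\section{Additive buyers}

\begin{definition}
In an \emph{additive auction} there are $m$ items, and each buyer is eligible for a publicly known subset of them. Buyer $i$ has one coordinate for each such item $j$, and $X$ is given by $\sum_ix_{ij}\le1$ for all $j$. The \emph{price of anarchy} is the supremum, over instances and equilibria, of the optimal expected welfare divided by the equilibrium expected welfare.
\end{definition}

Here the first-price auction sells each item separately. The induced game can have equilibria that it lacks.

\begin{theorem}\label{thm:two}
There is an additive auction with two items, in which all buyers but one are single-parameter, whose induced game has an equilibrium outcome that is not an equilibrium outcome of the first-price auction.
\end{theorem}

In the construction, a cheap item helps the seller to separate two classes of types of one buyer. She is therefore reluctant to give it to another buyer who values it more. Many cheap items can be made necessary for the same separation, and this gives the lower bound below.

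\begin{theorem}\label{thm:poa}
In additive auctions with $m$ items and $n$ buyers, the price of anarchy of the induced game is at most $12\sqrt{\min(m,n)}$. Over all $n$, it is $\Omega(m^{1/4})$.
\end{theorem}

\appendix
\section*{APPENDIX}

\section{Deferred proofs from Section 3}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
For (i), take $u(\tau)=\max\{0,\sup_\omega(\tau\cdot y(\omega)-p(\omega))\}$, with $\omega$ ranging over the set on which truthfulness holds. The converse is the subgradient inequality. Part (ii) follows because $X$ and $\partial u(t)$ are closed and convex.

For (iii), raise the payments of each reporting buyer by a constant until the infimum of his utility is zero. All payments then obey a bound that depends only on $X$ and the strategies. Truthfulness is preserved under convex combinations and almost sure limits. So the mechanisms obeying this bound form a closed, bounded, convex subset of $L^2$, which is weakly compact. Revenue is a continuous linear functional on this set, and the claims follow.
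\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ties}]
Drop the buyer's index, and let $x$ be the optimal rule for his bid $b$. Add $v$ to his message. By Lemma \ref{lem:basic}(ii), $x$ remains optimal. Let $x'$ be any optimal rule for $b'=(1-\epsilon)b+\epsilon v$. Adding the two optimality inequalities gives $\E[(b'-b)\cdot(x'^*-x^*)]\ge0$. Hence
\[
\E[(v-b')\cdot x'^*]=(1-\epsilon)\E[(v-b)\cdot x'^*]\ge(1-\epsilon)U.\qedhere
\]
\end{proof}

\section{Deferred proofs from Section 4}

\begin{proof}[Proof of Theorem \ref{thm:single}]
We first prove the following fact in an arbitrary environment.

\begin{quote}
$(*)$ If some single-parameter buyers report and everyone else bids, then every optimal mechanism has the outcome of an optimal mechanism of the first-price auction in which the reports are replaced by their virtual bids.
\end{quote}

By Lemma \ref{lem:myerson}, revenue is at most the expected largest total bid. To attain this bound, select a maximizer as a measurable function of the bids, giving nothing to a zero virtual bid. Each reporter's interim allocation is nondecreasing in his virtual bid, so Lemma \ref{lem:myerson} supplies the payments. An optimal mechanism must therefore make all these inequalities tight. This proves $(*)$.

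Now let all buyers be single-parameter. By Lemma \ref{lem:myerson}, every bid strategy is the virtual bid of a report, once a uniform quantile is added to the message. So $(*)$ and Lemma \ref{lem:ties} show that deviation values at a profile of reports equal first-price deviation values at its virtual bids. By $(*)$, every equilibrium outcome of the induced game is thus a first-price equilibrium outcome.

Conversely, take a first-price equilibrium. Optimality implies
\[
(b_i(\omega)-b_i(\omega'))(x_i^*(\omega)-x_i^*(\omega'))\ge0
\]
for almost all pairs of messages. Add to the message a uniform quantile $q_i$ that ranks $b_i+x_i^*$ from the top. Both $b_i$ and $x_i^*$ are then nonincreasing in $q_i$. Lemma \ref{lem:myerson} gives reports with virtual bids $b_i$, and truthful payments for the same rule $x$ with $\E p_i=\E[b_ix_i^*]$. This mechanism is optimal, and the deviation values are unchanged.
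\end{proof}

\section{Deferred proofs from Section 5}

\begin{proof}[Proof of Lemma \ref{lem:real}]
Fix a compact set containing the support of $x$, and let $H$ bound $\tau\cdot\xi$ for $\tau\in B$ and $\xi$ in this set.

\emph{Step 1: a fixed point.} Suppose first that $(b,x)$ takes the values $(b_j,x_j)$ with probabilities $f_j>0$, for $j=1,\dots,k$. Put $x_0=0$ and fix $K\ge1$. A \emph{flow} is a family $\lambda_{jl}\ge0$, for $1\le j\le k$ and $0\le l\le k$ with $l\ne j$, such that
\[
\sum_l\lambda_{jl}=f_j+\sum_l\lambda_{lj}\quad(1\le j\le k),\qquad \lambda_{jl}\le K\quad(l\ne0).
\]
Flows form a nonempty polytope. Given $t\in B^k$, let edge $(j,l)$ have cost $c_{jl}=t_j\cdot(x_j-x_l)$. Map $(t,\lambda)$ to the set of pairs $(t',\lambda')$ in which $\lambda'$ is a flow of minimum cost for $t$ and
\[
t'_j=\frac{f_jb_j+\sum_l\lambda_{lj}t_l}{f_j+\sum_l\lambda_{lj}}\in B .
\]
This correspondence has a closed graph and nonempty convex values. By Kakutani's theorem it has a fixed point $(t,\lambda)$.

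At the fixed point, $t_j\sum_l\lambda_{jl}-\sum_l\lambda_{lj}t_l=f_jb_j$. Hence, for all vectors $y_j$ and numbers $r_j$ with $y_0=0$ and $r_0=0$,
\begin{equation}\label{eq:flow}
\sum_{j,l}\lambda_{jl}\,t_j\cdot(y_j-y_l)=\sum_jf_j\,b_j\cdot y_j,\qquad
\sum_{j,l}\lambda_{jl}(r_j-r_l)=\sum_jf_jr_j .
\end{equation}
Let $w\ge0$ be convex and $C^1$. The choice $y_j=\nabla w(t_j)$, $r_j=t_j\cdot y_j-w(t_j)$ satisfies $r_j-r_l\le t_j\cdot(y_j-y_l)$ on every edge. So \eqref{eq:flow} gives
\begin{equation}\label{eq:smooth}
\E[(t-b)\cdot\nabla w(t)-w(t)]\le0 .
\end{equation}

\emph{Step 2: payments.} By \eqref{eq:flow} with $y=x$, the minimum cost is $\E[b\cdot x]$. Linear programming duality gives numbers $p_j\le t_j\cdot x_j$ with
\[
\sum_jf_jp_j-K\sum_{j,l\ge1}(p_j-p_l-c_{jl})^+=\E[b\cdot x]\ge0 .
\]
Thus (ii) and individual rationality hold. Since $p_j\le H$, each incentive constraint $p_j-p_l\le c_{jl}$ is violated by at most $H/K$. Some $p_j$ is nonnegative, so all $p_l$ lie in $[-2H,H]$.

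\emph{Step 3: the limit.} For general $(b,x)$, apply Steps 1 and 2 to finitely supported laws on its support that converge weakly to its law, and let $K\to\infty$. Along a subsequence, the laws of $(b,x,t,p)$ converge weakly on a compact set. Each point in the support of the limit is a limit of support points. So all incentive and participation constraints hold on that support, which gives (i). Part (ii) and inequality \eqref{eq:smooth} pass to the limit because their integrands are continuous.

\emph{Step 4: nonsmooth menus.} Let $(y,r)$ be as in (iii), and let $u$ be the $L$-Lipschitz convex function of Lemma \ref{lem:basic}(i). Its Moreau envelope is
\[
u_\epsilon(z)=\min_\tau\Big\{u(\tau)+\frac{|z-\tau|^2}{2\epsilon}\Big\}.
\]
This function is nonnegative, convex and $L$-Lipschitz, and it converges uniformly to $u$ as $\epsilon\to0$. Its gradient is $(1/\epsilon)$-Lipschitz, and $\nabla u_\epsilon(t+\epsilon y)=y$ because $y\in\partial u(t)$.

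Take a smooth, compactly supported $g:\R^d\to\R^d$, and put
\[
w(\tau)=u_\epsilon(\tau+\epsilon g(\tau))+\epsilon C|\tau|^2 .
\]
Since $u_\epsilon$ is a supremum of affine functions with slopes of norm at most $L$, the function $w$ is convex when $C$ is large in terms of $L$ and the second derivatives of $g$. Moreover $w(t)\to u(t)$ uniformly on $B$, and
\[
|\nabla w(t)-y|\le|\nabla u_\epsilon(t+\epsilon g(t))-\nabla u_\epsilon(t+\epsilon y)|+O(\epsilon)\le|g(t)-y|+O(\epsilon).
\]
Letting $\epsilon\to0$ in \eqref{eq:smooth} yields $\E[r-b\cdot y]\le\operatorname{diam}(B)\,\E|g(t)-y|$. Since $y$ is a function of $t$, a suitable $g$ makes the right side arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $(x,p)$ be optimal for the bids, with revenue $W$. For each $i\in S$, apply Lemma \ref{lem:real} to $(b_i,x_i^*)$, obtaining $(t_i,\pi_i)$. The buyer draws $(t_i,\pi_i)$ from its conditional law given $(b_i,x_i^*)$, using fresh randomness, and reports $t_i$ with message $(\omega_i,t_i,\pi_i)$. Keep the rule $x$, and charge $\pi_i$ to each $i\in S$. This is a mechanism for the reports, and its revenue is at least $W$ because $\E\pi_i\ge\E p_i$.

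By Lemma \ref{lem:basic}(ii), these reports and their plain versions have the same optimal revenue. Let $(x',p')$ be optimal for the plain versions, and put $x''=\E[x'\mid\omega_1,\dots,\omega_n]$. The interim allocations outside $S$ are unchanged, so $x''$ defines a mechanism for the original bids, with the payments $p'$ outside $S$. For $i\in S$, Lemma \ref{lem:real}(iii) gives
\[
\E p_i'\le\E[b_i\cdot x_i']=\E[b_i\cdot x_i''].
\]
So the revenue of $(x',p')$ is at most that of $x''$, which is at most $W$.

All these inequalities must therefore be equalities. In particular, $\E\pi_i=\E p_i$ and the first mechanism is optimal, which is the first claim. Also $x''$ is optimal and has the same expected payments as $(x',p')$. Finally $\E[x_i''\mid v_i]=\E[x_i'\mid v_i]$, because $t_i$ is independent of $v_i$ given $\omega_i$. This is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
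Let the given mechanism have revenue $W$ and interim pairs $(y_i^\circ,p_i^\circ)$. Put $\rho(z)=\sqrt{1+|z|^2}-1$. Then $|\nabla\rho|\le1$ and $0\le z\cdot\nabla\rho(z)\le2\rho(z)$.

For $k\ge1$, maximize $Q(x)+\sum_{i\in S}\E p_i-P_k$ over allocation rules $x$ and square-integrable truthful pairs $(y_i,p_i)$, $i\in S$, where
\[
P_k=\sum_{i\in S}\E\Big[k\rho(y_i-x_i^*)+\tfrac12|x_i^*-y_i^\circ|^2+\tfrac12|y_i-y_i^\circ|^2+\tfrac12(p_i-p_i^\circ)^2\Big].
\]
The objective is concave, weakly upper semicontinuous and coercive, so the maximum is attained. It is at least $W$. We suppress the dependence of the maximizer on $k$.

The maximizers are bounded in $L^2$ and $P_k$ is bounded, so $y_i-x_i^*\to0$ in $L^1$. Every weak cluster point therefore defines a mechanism for the reports. Hence
\[
\limsup_k\Big(Q(x)+\sum_{i\in S}\E p_i\Big)\le W,
\]
which forces $P_k\to0$. In particular, $x_i^*\to y_i^\circ$ and $p_i\to p_i^\circ$ in $L^2$.

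Define the bounded function
\[
c_i=k\nabla\rho(y_i-x_i^*)-(x_i^*-y_i^\circ).
\]
The first-order condition in $x$ and the concavity of $Q$ show that $x$ maximizes $Q(x)+\sum_{i\in S}\E[c_i\cdot x_i^*]$. Since $X$ is downward closed, $x_i$ vanishes in the coordinates where $c_i$ is negative, and $x$ remains optimal when $c_i$ is replaced by its positive part $b_i$. So $x$ is the rule of an optimal mechanism for the bids $b_i$.

Truthful pairs form a cone, so we may differentiate along multiples of $(y_i,p_i)$. Using $P_k\to0$, this gives $\E p_i=\E[k\nabla\rho(y_i-x_i^*)\cdot y_i]+o(1)$. Replacing the last factor $y_i$ by $x_i^*$ changes the expectation by at most $2P_k$. Thus $\E[b_i\cdot x_i^*]=\E[c_i\cdot x_i^*]\to\E p_i^\circ$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:br}]
Let $r^+$ and $r^-$ be the buyer's supremum utility from reports when ties are broken for him and against him, respectively. Define $h^+$ and $h^-$ likewise for bid strategies. Then
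\[
r^+\le h^+\le h^-\le r^-\le r^+ .
\]
The first three inequalities follow, in order, from Theorem \ref{thm:main}(b), Lemma \ref{lem:ties} and Theorem \ref{thm:main}(a). The last assertion of the corollary follows from $(*)$ and Lemma \ref{lem:ties}.
\end{proof}

\section{Deferred proofs from Section 6}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
Let $P=\{y:(y,0)\in X\}$. Given $y\in P$, buyer 2 can receive at most $3-c(y)$, where
\[
c(y)=\max\{b_A\cdot y-5,\ b_B\cdot y\}.
\]

\emph{The first-price equilibrium.} The stated allocations attain the upper bounds $8$ and $3$ on the total bid. If buyer 2 bids less than $1$, he receives nothing, because $(2,0,0)$ and $(1,1,0)$ attain the same bounds without him. So he cannot gain.

If buyer 1 bids $b$, the seller maximizes $b\cdot y-c(y)$ over $P$. She can scale $y$ down, so his payment $b\cdot y$ is at least the left derivative of $s\mapsto c(sy)$ at $s=1$. This derivative is $b_B\cdot y$ if $3y_1-y_2\le5$, and otherwise it is $b_A\cdot y>b_B\cdot y$. In state $B$ his utility is therefore at most $0$. In state $A$, the first case gives $7y_1=2(3y_1-y_2)+(y_1+2y_2)\le13$ and utility at most $49y_1\le91$. The second case gives utility at most $46y_1\le92$. He obtains $0$ and $92$ in the example, so he cannot gain either.

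\emph{The induced game.} Suppose that some reports and an optimal mechanism have the same outcome. The buyers' expected payments are $5$ and $1/2$. Since $(2,0)$ and $(0,1)$ are extreme points of $P$, the allocation $y^\circ$ of buyer 1 is almost surely $(2,0)$ in state $A$ and $(0,1)$ in state $B$. Buyer 2 must then receive $3-c(y^\circ)$, so his interim allocation is constantly $1/2$. His interim payment is therefore constantly $1/2$, and his fake value is at least $1$.

Let $t=(t_1,t_2)$ and $p$ be the fake value and payment of buyer 1, and let $b$ be $b_A$ or $b_B$ according to the state. Take $e\in P$ and $r>\max\{b_A\cdot e,b_B\cdot e\}$. Mix $(y^\circ,p)$, with weight $1-\epsilon$, with an offer of $e$ at price $r$. Allocate the resulting vector $y$ to buyer 1, and sell $3-c(y)$ to buyer 2 at unit price $1$. Near $y^\circ$, the function $c$ is affine with gradient $b$, and $\E p=\E[b\cdot y^\circ]$. So for small $\epsilon$, revenue changes by
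\[
\epsilon\,\E\big[(r-b\cdot e)\one\{t\cdot e\ge r\}\big].
\]
Optimality forces $t\cdot e\le\max\{b_A\cdot e,b_B\cdot e\}$ almost surely. Multiples of $(1,0)$, $(0,1)$ and $(1,3)$ give
\[
t_1\le4,\qquad t_2\le2,\qquad t_1+3t_2\le7 .
\]
Individual rationality and $\E p=5$ now force $t_1=4$ in state $A$ and $t_2=2$ in state $B$. Hence $t\le b$ in both states.

Consider any truthful pair for buyer 1 with allocations in $P$. Let $r^A,r^B$ be its mean payments in the two states, and let $y^B$ be its mean allocation in state $B$. Individual rationality gives $r^B\le y_1^B+2$. By imitating state $B$, a type in state $A$ obtains at least $4y_1^B-r^B\ge3r^B-8$. Thus $r^A\le8-(3r^B-8)^+$, and buyer 1 pays at most $(r^A+r^B)/2\le16/3$.

Let buyer 2 deviate to the constant report $3/4$. The seller can earn $5+3/8>16/3$, so every optimal mechanism collects a positive amount from him. He pays at most $3/4$ per unit, so his utility becomes positive. It was zero before.
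\end{proof}

\section{Deferred proofs from Section 7}

\subsection{The upper bound}

The proof combines Corollary \ref{cor:br} with the usual half-value deviation \cite{ST13} and the surrogate technique of \cite{DW12,RW15}.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:poa}]
Fix an equilibrium with revenue $R$ and utilities $U_i\ge0$. Let $\tau_j$ be a median of the largest fake value for item $j$, and write $\tau(B)=\sum_{j\in B}\tau_j$. Posting the prices $\tau_j$ shows that $\sum_j\tau_j\le2R$. Let $R_{-i}\le R$ be the optimal revenue without buyer $i$.

We claim that, for every set $B$ of items, some mechanism for the other buyers leaves each item of $B$ unsold with probability at least $1/2$ and earns at least $R_{-i}-2\sqrt{R\,\tau(B)}$.

Start from an optimal mechanism for these buyers. Withhold each $j\in B$ whenever all their fake values for it are at most $\tau_j$, and call the new rule $x'$. If $\tau(B)=0$, the old payments remain truthful. If $\tau(B)\ge R$, selling nothing proves the claim. Otherwise put $\eta=\sqrt{\tau(B)/R}$.

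For a buyer $k\ne i$, let $(y,p)$ be his original interim pair, $u$ his original utility function, and $y'\le y$ his new interim allocation. The losses $L_k=\E[t\cdot(y-y')]$ sum to at most $\tau(B)$. Couple his message $\omega$ with a surrogate $\tilde\omega$ of the same law so as to maximize the expectation of
\[
w=\big(t(\omega)\cdot y'(\tilde\omega)-(1-\eta)p(\tilde\omega)\big)^+ .
\]
This is a continuous function of the bounded variables $t(\omega)$ and $(y',p)(\tilde\omega)$. Kantorovich duality gives bounded potentials with $a(\omega)+\pi(\tilde\omega)\ge w$, with equality almost surely under the coupling. Since $w\ge0$, we can shift the potentials so that both are nonnegative.

Run $x'$ on the surrogates and charge $\pi(\tilde\omega)$. If $w>0$, also give the buyer his surrogate's allocation for an additional $(1-\eta)p(\tilde\omega)$. Truthful play earns $a(\omega)\ge0$, and no other message earns more.

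The identity coupling shows that $\E w\ge\E u(t)+\eta\E p-L_k$. On the other hand, $w\le u(t(\omega))+\eta p(\tilde\omega)\one\{w>0\}$. So $\E[p(\tilde\omega)\one\{w>0\}]\ge\E p-L_k/\eta$. The revenue is therefore at least $(1-\eta)(R_{-i}-\tau(B)/\eta)$, which proves the claim.

Now let buyer $i$ bid $v_i/2$. The seller can sample fresh values for the others and compute his bundle $B_i$ in an efficient allocation. She can then run the mechanism of the claim for $B_i$ and give him the unsold items of $B_i$. In any mechanism the others pay at most $R_{-i}$, and his utility equals his payment. Corollary \ref{cor:br} therefore gives
\[
U_i\ge\tfrac14\E\sum_{j\in B_i}v_{ij}-2\E\sqrt{R\,\tau(B_i)} .
\]
The sets $B_i$ have the marginal laws of one efficient allocation, which has at most $\mu=\min(m,n)$ nonempty bundles. Summing and applying Cauchy--Schwarz, we find that the optimal welfare is at most
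\[
4\sum_iU_i+8\sqrt{2\mu}\,R\le12\sqrt\mu\Big(R+\sum_iU_i\Big).\qedhere
\]
\end{proof}

\subsection{The construction}

Fix a real number $V\ge1$ and an odd number $h=2k+1$. Put
\[
\Delta=\frac1{6V},\qquad U=8V,\qquad b_0=1-\Delta-\frac{\Delta}{2V},
\]
and define, for $b\in[0,1]$,
\[
\Gamma(b)=\frac{U}{U+1-b},\qquad G(b)=\sqrt{\Gamma(\max\{b,b_0\})},\qquad Y(b)=\Big(\frac{\Gamma(b)}{G(b)}\Big)^2 .
\]
Both $G$ and $\Gamma/G$ are distribution functions whose only atom is at $0$. On $[b_0,1]$, $G$ has an increasing density that is at least $1/(4U)$. The function $Y$ is $(2/U)$-Lipschitz, and $Y\le\Gamma$ with equality on $[b_0,1]$.

\paragraph{Items and buyers.} There are $h$ items called \emph{tags} and $M$ \emph{main items}, where $M$ is specified in \eqref{eq:M}.
\begin{itemize}
\item Each tag has an \emph{outsider} with value $1+V$ and a \emph{floor buyer} with value $1$. Both are eligible for this tag only.
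\item Each main item has two \emph{rivals}, eligible for it only, and one \emph{insider}, eligible for it and for all tags. The insider values each tag at $1$.
\end{itemize}
Each insider draws a number $b$ from $G$, and each rival draws one from $\Gamma/G$. Such a buyer is \emph{active} if $b>0$. His value for his main item is $U+1$ if he is active, and $0$ otherwise. We call $b$ his \emph{score}.

\paragraph{Reports.} Outsiders and floor buyers report the constant $1$. Each rival submits the report of Lemma \ref{lem:myerson} whose virtual bid is his score. An inactive insider reports the zero vector.

An active insider is in class \emph{high} if $b\ge1-\Delta$, and in class \emph{low} otherwise. He draws a uniformly random set $A$ of $k$ tags if he is high, and of $k+1$ tags if he is low. His fake value is $1$ for the tags in $A$ and $0$ for the other tags. For the main item it is $s(b)$, the mean of the insider's scores that are at least $b$ and lie in the same class as $b$.

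A low insider \emph{claims} the tags in $A$. Let $f$ be the probability that a given insider claims a given tag. Let $\sigma=s(1-\Delta)$ be the smallest fake value of a high insider for the main item, and put $g=\sigma-s(b_0)=\E[\sigma-b\mid\text{low}]$. The properties of the density of $G$ give
\begin{equation}\label{eq:par}
\frac\Delta2\le g\le2\Delta,\qquad \Pr[\text{high}]\ge2V\Pr[\text{low}],\qquad fg\ge\frac1{9216\,V^4}.
\end{equation}
For the last bound, use $f\ge\frac12\Pr[\text{low}]\ge\Delta/(128V^2)$. We allow any integer $M$ with
\begin{equation}\label{eq:M}
1\le M\le\frac{1-3\Delta}{fg}.
\end{equation}
The choice $M=1$ is always allowed.

\paragraph{The mechanism.} For a function $y$ of the low scores, define
\[
N_y(b)=(\sigma-s(b))\,y(b)+\int_{b_0}^by\,ds .
\]
The map $y\mapsto N_y$ is linear and positive, and $N_1=g$. Myerson's payment identity within the low class gives
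\begin{equation}\label{eq:N}
\E[N_y\mid\text{low}]=\E[(\sigma-b)y\mid\text{low}].
\end{equation}

Let $y$ be a nondecreasing interim allocation of the main item to an active insider. Charge him $s(b)y(b)-\int y\,ds$, integrating from the bottom of his class to $b$. Give a claimant each claimed tag with interim probability $N_y(b)$, at unit price $1$. Inactive insiders receive and pay nothing. The insider's expected payment is $\E[by]$ plus the expected number of tags he receives.

This scheme is truthful. Deviations within a class do not gain, by Myerson's formula and because no tag is worth more than its price. A high option costs at least $\sigma$ per unit of the main item, so low and inactive types do not want it. Low options have nonnegative prices, so inactive types do not want them either. Finally, a high type with fake value $s'$ who imitates a low type $(b,A)$ pays for at least one tag that he does not value. He thus obtains at most $(s'-\sigma)y(b)$, which is at most his truthful utility.

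The scheme is also feasible, with slack. If a tag goes to a uniformly random claimant, Jensen's inequality and \eqref{eq:M} show that each claimant receives it with probability at least $1/(1+Mf)\ge g/(1-\Delta)$. Since $N_y\le g$,
\begin{equation}\label{eq:slack}
\text{the interim probabilities }N_y/(1-\Delta)\text{ are feasible for all claimants.}
\end{equation}

Our mechanism gives each main item to the highest positive score, so that $y=Y$, and uses this scheme for the insiders. Rivals pay as in Lemma \ref{lem:myerson}. A tag that is not given to an insider is sold to its outsider at price $1$. This happens with probability
\[
\delta=1-Mf\,\E[N_Y\mid\text{low}]\in(0,1).
\]
The revenue $\Pi$ equals $h$ plus the sum, over main items, of the expected highest score.

\begin{lemma}\label{lem:eq}
These reports and this mechanism form an equilibrium of the induced game.
\end{lemma}

\begin{proof}
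\emph{Step 1: a bound on an insider's payment.} Consider any truthful pair for an insider, with allocation $y$ of the main item and $x_l$ of tag $l$. Fix a tag $j$. Call the active types with a common set $A$ a \emph{group}, and let $u_A\ge0$ be the utility at the lowest fake value of the group. Types in a group differ in one coordinate only, so the payment identity gives
\[
\E[p\mid A]=\E\Big[by+\sum_{l\in A}x_l\ \Big|\ A\Big]-u_A .
\]

Let $A$ be a low group containing $j$. The lowest type of the high group $A\setminus\{j\}$ can imitate any type $(b,A)$. Hence $u_{A\setminus\{j\}}\ge(N_y-x_j)^+$ almost surely on $A$, where $N_y$ is computed from the allocation in group $A$. Since $\binom hk=\binom h{k+1}$, \eqref{eq:par} shows that this high group is at least $2V$ times as likely as $A$. Moreover,
\[
(N_y-x_j)^+\ge(N_Y-x_j)^+-N_{(Y-y)^+}.
\]
Let $C$ be the event that the insider claims $j$. Using \eqref{eq:N}, we obtain for every $\alpha\in[0,2V]$
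\begin{equation}\label{eq:ins}
\E p\le\E\Big[by+\sum_lx_l\Big]+\alpha\,\E\big[\one_C(\sigma-b)(Y-y)^+\big]-\alpha\,\E\big[\one_C(N_Y-x_j)^+\big].
\end{equation}
With $\alpha=0$, this and Lemma \ref{lem:myerson} show that no mechanism earns more than $\Pi$. So our mechanism is optimal.

\emph{Step 2: buyers other than outsiders.} By Corollary \ref{cor:br}, it suffices to consider deviations to bid strategies. Under any such deviation, a tag is never allocated at a bid below $1$, since a buyer who reports the constant $1$ could take it instead. So floor buyers cannot gain, and insiders cannot gain on tags.

When an insider bids, the seller can allocate his main item separately from all other items. By $(*)$, he faces the scores of the two rivals as bids. When active, he obtains at most $\max_b(U+1-b)Y(b)=U$, which is what he obtains in our mechanism.

When a rival bids, treat his bid as his score. By \eqref{eq:ins} with $\alpha=0$, revenue is at most $h$ plus the expected sum of the winning scores. The seller can give each main item to the highest positive score, with a fixed order for ties, and use the scheme above for the resulting $y$. So every optimal mechanism allocates the main items to highest scores. An active rival thus obtains at most $\max_b(U+1-b)\Gamma(b)=U$, again as in our mechanism. Inactive buyers have no value for a main item and cannot gain on it.

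\emph{Step 3: the revenue when an outsider deviates.} Let the outsider of tag $j$ use any bid strategy, and let $\gamma$ be the positive part of his bid minus $1$. Fix an optimal mechanism. Let $\xi$ be his interim allocation, and put $z=\E\xi$. He receives nothing at bids below $1$, so his utility is $Vz-\E[\gamma\xi]$. Define the total shortfall
\[
D=\sum_{\text{insiders}}\E\big[\one_C(N_Y-x_j)^+\big]\ \ge\ (1-\delta)-(1-z)=z-\delta .
\]
His equilibrium utility is $V\delta$, so it suffices to prove that $\E[\gamma\xi]\ge VD$.

Let $\Phi(b)$ be the expected maximum of $b$ and the two rivals' scores, so that $\Phi'=Y$ on $[0,1]$. For an insider, put $\beta=\alpha(\sigma-b)\one_C\one\{y<Y\}$. Then $0\le\beta\le4V\Delta=2/3\le b_0$. The terms of \eqref{eq:ins} that involve $y$, together with the rivals' payments, sum to at most
\[
\E[\Phi(b-\beta)+\beta Y(b)]\le\E\Phi(b)+\E[\beta^2]/U .
\]
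The sum of $\E[\beta^2]$ over the insiders is at most $2\Delta\alpha^2Mfg\le2\Delta\alpha^2$. Put $\kappa=2\Delta/U=\Delta/(4V)$. The seller's revenue is therefore at most
\[
\Pi+\E[\gamma\xi]-\alpha D+\kappa\alpha^2 .
\]

Let $\Psi$ be the maximum of $\E[\gamma\xi']$ over allocation rules for tag $j$ that give every claimant interim probability at least $N_Y$, where $\xi'$ is the outsider's share. The seller can earn $\Pi+\Psi$. To do so, she uses such a rule and passes to the floor buyer any excess, as well as the outsider's share at bids below $1$. She keeps the rest of our mechanism. Consequently
\begin{equation}\label{eq:key}
\alpha D-\kappa\alpha^2\le\E[\gamma\xi]-\Psi\qquad(0\le\alpha\le2V).
\end{equation}

\emph{Step 4: two lower bounds on $\Psi$.} Choose $\gamma_0\ge0$ with $\Pr[\gamma\le\gamma_0]\ge1-\Delta$ and $\Pr[\gamma\ge\gamma_0]\ge\Delta$. By \eqref{eq:slack}, the outsider can be given the whole tag on an event of probability $\Delta$ on which $\gamma\ge\gamma_0$, using randomization if necessary. So $\Psi\ge\Delta\gamma_0$.

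Allocation rules form a weakly compact convex set, so the minimax theorem gives
\[
\Psi=\inf_{a}\Big(\E\max\{\gamma,a_1,\dots,a_M\}-\sum_{\ell=1}^M\E[a_\ell\one_CN_Y]\Big).
\]
Here $a_\ell\ge0$ is a bounded function of the message of insider $\ell$, and $\one_CN_Y$ refers to that insider.

Replace each $a_\ell$ by $\min\{a_\ell,\gamma_0\}$. By independence, the first term falls by at least $(1-\Delta)\E(\max_\ell a_\ell-\gamma_0)^+$. By \eqref{eq:slack}, the sum falls by at most the same amount. We may therefore assume $a_\ell\le\gamma_0$. The first term is at least $\E[\gamma\xi]+\sum_\ell\E[a_\ell x_j]$ for the fixed optimal mechanism. This gives $\Psi\ge\E[\gamma\xi]-\gamma_0D$.

\emph{Step 5: conclusion.} Suppose $\gamma_0\ge V$. Then \eqref{eq:key} with $\alpha=V$ gives
\[
\E[\gamma\xi]\ge VD-\kappa V^2+\Delta V\ge VD .
\]
Suppose $\gamma_0<V$. The second bound on $\Psi$ turns \eqref{eq:key} into $(\alpha-\gamma_0)D\le\kappa\alpha^2$. Letting $\alpha$ decrease to $2\gamma_0$ yields $D\le4\kappa\gamma_0$. Then \eqref{eq:key} with $\alpha=0$ gives $\E[\gamma\xi]\ge\Delta\gamma_0=4\kappa V\gamma_0\ge VD$.
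\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take $V=h=M=1$. In the equilibrium of Lemma \ref{lem:eq}, the outsider has utility $\delta<1$, and the insider receives the tag with positive probability. Suppose that a first-price equilibrium had this outcome.

Neither the insider nor the floor buyer wins the tag with a bid above $1$, since he would gain by withdrawing such bids. If their bids on the tag never exceed $1$, the outsider can obtain utility arbitrarily close to $1$, a contradiction. Otherwise, let $\bar b>1$ be the essential supremum of their bids. Because bids above $1$ from these two buyers never win, independence forces the outsider to bid at least $\bar b$ almost surely. Then the insider never receives the tag, again a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:poa}]
Let $h$ be the least odd integer that is at least $9216V^4$, and let $M$ be the largest integer allowed by \eqref{eq:M}. By \eqref{eq:par}, $M\le h$. Also $Mfg\ge1-5\Delta$ and $N_Y\ge gY(b_0)\ge g(1-\Delta)$. Hence $\delta\le6\Delta=1/V$, and each tag contributes welfare $1+V\delta\le2$.

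The three buyers of a main item are all inactive with probability at least $\Gamma(0)^2$. So each main item contributes at most $2(U+1)(1-\Gamma(0))=2$. The equilibrium welfare is thus at most $4h$, whereas giving all tags to the outsiders yields more than $Vh$.

The ratio is at least $V/4$, and there are at most $2h=O(V^4)$ items. Adding items for which nobody is eligible gives the bound for every large $m$.
\end{proof}

\end{document}
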